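\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bK}{\bar K}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Orb}{\operatorname{Or}}

\newcounter{counter}
\theoremstyle{plain}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{proposition}[counter]{Proposition}
\newtheorem{lem}[counter]{Lemma}
\newtheorem{cor}[counter]{Corollary}

\begin{document}

\title[Negative $K$-theory of crossed products]{On the negative $K$-theory of crossed products}
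\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Weibel's vanishing of negative $K$-groups for crossed products of a noetherian
ring, finite over its centre, with any group that satisfies the Farrell--Jones conjecture.
For these groups this is a common generalization of conjectures of Weibel and of Hsiang.
The main point is that the Farrell Nil groups of an arbitrary automorphism of such a ring
vanish in degrees at most minus the Krull dimension.
\end{abstract}

\maketitle

\section{Introduction}

In this note we establish the following vanishing theorem. Call a ring $\Lambda$ a
\emph{Noether algebra of dimension $d$} if it is finite as a module over its centre and the
centre is noetherian of Krull dimension $d<\infty$. A \emph{crossed product} $\Lambda*G$ is
a ring graded by a group $G$, with identity component $\Lambda$ and with a unit $u_g$ in
each degree $g$.

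\begin{theorem}\label{mainthm}
Let $\Lambda$ be a Noether algebra of dimension $d$. Let $G$ be a group satisfying the
$K$-theoretic Farrell--Jones conjecture with coefficients \cite[Conj.~3.2]{BR}. Then for
every crossed product $\Lambda*G$ we have
\begin{itemize}
\item[(i)] $K_i(\Lambda*G)=0$ for $i<-d$,
\item[(ii)] $K_{-d}(\Lambda*G)\cong \colim_{G/F}K_{-d}(\Lambda*F)$, the colimit being taken
over the category of orbits $G/F$ with $F$ finite,
\item[(iii)] $K_i(\Lambda*G)\cong K_i((\Lambda*G)[x_1,\dots,x_r])$ for $i\le -d$ and all $r$.
\end{itemize}
\end{theorem}

The hypothesis on $G$ holds for virtually solvable groups, hyperbolic groups, lattices in
connected Lie groups and mapping class groups, among others, see \cite{Lueck}. Nothing is
assumed about the action of $G$, the characteristic, or excellence.

For commutative $\Lambda$ and trivial $G$, parts (i) and (iii) are Weibel's conjecture
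\cite[Qu.~2.9]{Weibel}. It was proved by Kerz, Strunk and Tamme \cite{KST}, after the case of
varieties in characteristic zero \cite{CHSW} and the case of homotopy $K$-theory \cite{KS}.
For the group ring $\ZZ[G]$, part (i) is Hsiang's conjecture \cite{Hsiang}. In this case (i)
and (ii) are known consequences of the Farrell--Jones conjecture, see \cite{FJ} and
\cite{LR}. We make no claim about groups for which that conjecture is not available.

The heart of the matter is the case $G=\ZZ$. For an automorphism $\alpha$ of a ring $S$ let
$S[t;\alpha]$ be the skew polynomial ring with $ta=\alpha(a)t$. The Farrell Nil group
$NK_i(S,\alpha)$ is the kernel of $K_i(S[t;\alpha])\to K_i(S)$, and the twisted
Bass--Heller--Swan theorem \cite[Thm.~0.1]{LS} gives a natural decomposition of
non-connective spectra
\begin{equation}\label{bhs}
K(S[t^{\pm1};\alpha])\simeq K(S)_{h\ZZ}\oplus NK(S,\alpha)\oplus NK(S,\alpha^{-1}).
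\end{equation}
So Theorem~\ref{mainthm} contains the following statement.

\begin{cor}\label{cor}
Let $\alpha$ be an automorphism of a Noether algebra $\Lambda$ of dimension $d$. Then
$NK_i(\Lambda,\alpha)=0$ for $i\le -d$, and $K_i(\Lambda[t^{\pm1};\alpha])=0$ for $i<-d$.
\end{cor}

Farrell and Jones treated integral group rings of finite groups \cite{FJ}, where $d=1$.
Weibel's conjecture has also been extended to Azumaya algebras \cite{Stapleton} and to
certain stacks with linearly reductive stabilizers \cite{HK}, \cite{BKRS}. To our knowledge
Corollary~\ref{cor} was not known in higher dimension, even for commutative $\Lambda$.

We argue by induction on the dimension and kill classes on blow-ups, as in
\cite[Prop.~5]{KS} and \cite{KST}. The difficulty is that the centre of a flattening blow-up
need not be invariant and may have infinitely many translates. We show that a Nil class in
the critical range lives on periodic points of bounded period. At a fixed point, an ideal is
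invertible as soon as the ideal generated by its translates is. Invariant blow-ups therefore
suffice to reach valuation rings, over which flatness is automatic. For the use of valuation
rings in the untwisted case see \cite{KM}.

\section{Some preliminaries}\label{sec.prel}

Let $\Gamma$ be a group with a finite normal subgroup $H$ such that $\Gamma=H$ or
$\Gamma/H=\ZZ$. We fix $r\ge0$ and write $\bK$ for the localizing invariant
$K(-\otimes\ZZ[x_1,\dots,x_r])$.

Let $\sC$ be a small idempotent complete stable $\infty$-category with an action of
$\Gamma$. The homotopy orbit category $\sC_{h\Gamma}$, formed among such categories, is
generated by the objects of $\sC$, with mapping spectra
$\bigoplus_{g\in\Gamma}\operatorname{map}_\sC(a,gb)$. We set
\[
E(\sC)=E^\Gamma(\sC)=
\begin{cases}
\Sigma\bK(\sC_{h\Gamma}) & \text{if $\Gamma$ is finite,}\\
\cofib\big(\bK(\sC_{hH})_{h\ZZ}\to\bK(\sC_{h\Gamma})\big) & \text{if $\Gamma$ is infinite,}
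\end{cases}
\]
and $E_i=\pi_iE$. This functor has two formal properties.
\begin{itemize}
\item[(E1)] $E$ preserves filtered colimits and takes exact sequences to fibre sequences.
\item[(E2)] Let $\sC=\bigoplus_{g\in\Gamma/\Gamma'}g\sC'$ be induced from a subgroup
$\Gamma'$. Then $E(\sC)\simeq E^{\Gamma'}(\sC')$ if $\Gamma'$ has finite index, and
$E(\sC)=0$ otherwise.
\end{itemize}
Indeed, homotopy orbits preserve colimits and, by the formula for mapping spectra, fully
faithful functors. This gives (E1). In (E2) we have $\sC_{h\Gamma}=\sC'_{h\Gamma'}$, and
$\sC_{hH}$ is induced from the $\Gamma'/H'$-category $\sC'_{hH'}$, where
$H'=H\cap\Gamma'$. If the index is infinite then $\Gamma'=H'$.

In degrees $i\le0$ the groups $K_i$ satisfy excision \cite[Ch.~XII]{Bass}, so they are
defined for non-unital rings. Let $S$ be a possibly non-unital ring with an automorphism
$\alpha$. If $\Gamma$ is finite we always take $\alpha=\mathrm{id}$. For $i\le0$ we set
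\[
e_i(S)=
\begin{cases}
\bK_{i-1}(S) & \text{if $\Gamma$ is finite,}\\
\bK_i(tS[t;\alpha])\oplus\bK_i(tS[t;\alpha^{-1}]) & \text{if $\Gamma$ is infinite.}
\end{cases}
\]
For unital $S$ the second group is $E^\ZZ_i(\Perf(S))$ by \eqref{bhs}. We use the following
classical facts.
\begin{itemize}
\item[(e1)] The $e_i$ preserve filtered colimits and vanish on nilpotent rings. An
$\alpha$-stable ideal $I$ gives an exact sequence
$e_0(I)\to e_0(S)\to e_0(S/I)\to e_{-1}(I)\to\cdots$.
\item[(e2)] If all polynomial rings over $S$ are regular coherent, then $e_i(S)=0$ for
$i\le0$.
\end{itemize}
Here a unital ring is regular coherent if each finitely presented module has a finite
resolution by finitely generated projective modules. This property passes to central
localizations, and $K_0$ surjects onto $K_0$ of such a localization. It implies the
vanishing of $NK_1(-,\alpha)$ \cite[Thm.~4]{Waldhausen}. So (e2) follows from Bass's
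fundamental theorem, see also \cite{BL}. It applies to regular noetherian rings, and together
with (e1) it shows that $e_i(S)=0$ for artinian $S$ and $i\le0$.

Now fix a Noether algebra $\Lambda$ with centre $A$ and a crossed product $\Lambda*\Gamma$.
Conjugation by the $u_g$ defines an action of $\Gamma$ on $A$. The invertible bimodules
$\Lambda u_g$ define an action on $\Perf(\Lambda)$, compatible with its structure as a module
over $\Perf(A)$. A \emph{$\Gamma$-scheme} is a quasi-compact quasi-separated $A$-scheme $X$
with an action of $\Gamma$ lifting the action on $\Spec A$. In the affine case we speak of a
\emph{$\Gamma$-algebra}. We set
\[
E(X)=E\big(\Perf(X)\otimes_{\Perf(A)}\Perf(\Lambda)\big),
\]
and we define $E(X\on Z)$ in the same way for perfect complexes supported on an invariant
closed subset $Z$ with quasi-compact complement. The tensor product preserves exact
sequences, filtered colimits and induction, so (E1) and (E2) apply.

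For a $\Gamma$-algebra $R$ let $S_R=(R\otimes_A\Lambda)*H$. If $\Gamma$ is infinite, we equip
$S_R$ with the automorphism $\alpha$ given by conjugation by $u_\tau$, for a fixed
$\tau\in\Gamma$ lifting $1\in\ZZ$.

\begin{lem}\label{affine}
Let $I$ be an invariant ideal in a $\Gamma$-algebra $R$.
\begin{itemize}
\item[(a)] For $i\le0$ the $i$-th homotopy group of the fibre of $E(R)\to E(R/I)$ is
naturally isomorphic to $e_i(IS_R)$. In particular, for $i\le 0$ the group $E_i(R)=e_i(S_R)$
is invariant under nilpotent thickenings and vanishes for artinian $R$.
\item[(b)] Let $R\to R'$ be a map of $\Gamma$-algebras which takes $I$ isomorphically onto an
ideal $I'$. Then the fibre of $E(R)\to E(R')\times_{E(R'/I')}E(R/I)$ has no negative
homotopy groups.
\end{itemize}
\end{lem}

\begin{proof}
The orbit categories defining $E(R)$ are the categories of perfect modules over connective
ring spectra with $\pi_0$ equal to $S_R$ and $(R\otimes_A\Lambda)*\Gamma$, respectively. The
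equivariant functor $\Perf(R\otimes^L_A\Lambda)\to\Perf(R\otimes_A\Lambda)$ replaces these
ring spectra by their $\pi_0$. This does not change $\bK_j$ for $j\le1$
\cite[Lem.~2.4]{LT}. So (a) follows from \eqref{bhs}, excision and the five lemma.

In (b) the map $IS_R\to I'S_{R'}$ is surjective. Multiplication by an element of $I$ on $R$
factors $R$-linearly through $R'$, so $I$ kills the kernel of
$S_R\to S_{R'}=R'\otimes_RS_R$. Hence the kernel of $IS_R\to I'S_{R'}$ has square zero. We
conclude by (a) and (e1).
\end{proof}

Theorem~\ref{mainthm} will be deduced from the next result.

\begin{theorem}\label{thmE}
Let $X$ be a noetherian $\Gamma$-scheme of finite Krull dimension $d$. Then $E_i(X)=0$ for
$i\le-d$.
\end{theorem}

\section{Some reductions}\label{sec.red}

In this section we fix $d\ge1$ and assume Theorem~\ref{thmE} in dimensions less than $d$. For
a finite orbit $O$ in a $\Gamma$-scheme $X$ we write $X_O$ for the affine $\Gamma$-scheme
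$\coprod_{x\in O}\Spec\sO_{X,x}$.

\begin{proposition}\label{proploc}
Let $X$ be a noetherian $\Gamma$-scheme of dimension at most $d$ and let $i\le-d$. The
restriction maps induce an isomorphism
\[
E_i(X)\cong\bigoplus_OE_i(X_O),
\]
where $O$ runs through the finite orbits of points of codimension $d$.
\end{proposition}

The proof uses the coniveau filtration.

\begin{lem}\label{coniveau}
Let $W$ be a finite dimensional invariant closed subset of a noetherian $\Gamma$-scheme $X$.
Then $E(X\on W)$ has a finite decreasing filtration with $p$-th quotient
$\bigoplus_OE(X_O\on O)$, where $O$ runs through the finite orbits of points of codimension
$p$ in $W$. It is compatible with restriction to invariant closed subschemes containing $W$.
\end{lem}

\begin{proof}
Filter the perfect complexes supported on $W$ by the codimension of their support in $W$.
This filtration is invariant. By localization and continuity
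\cite[Prop.~5.2.2, Prop.~3.20]{TT}, see also \cite{Balmer}, the idempotent completion of its
$p$-th quotient is the sum of the categories $\Perf(\sO_{X,x}\on x)$ over all points $x$ of
codimension $p$ in $W$. Apply (E1). The infinite orbits contribute nothing by (E2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proploc}]
Let $O$ be a finite orbit of codimension $p<d$. The outer terms of the exact sequence
\[
E_{j+1}(X_O\setminus O)\to E_j(X_O\on O)\to E_j(X_O)
\]
vanish for $j\le-p$, because $\dim X_O=p$ and $\dim(X_O\setminus O)\le p-1$. So the middle
term vanishes for $j\le1-d$, and Lemma~\ref{coniveau} gives
$\bigoplus_OE_i(X_O\on O)\cong E_i(X)$, with $O$ of codimension $d$. Applied to $X_O$ this
gives $E_i(X_O\on O)\cong E_i(X_O)$. It remains to note that restriction to $X_O$ kills the
summands belonging to the other orbits.
\end{proof}

\medskip

For the rest of this section let $X=\Spec R$, where $R$ is a reduced $\Gamma$-algebra which
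is a finite product of noetherian local rings of dimension $d$. An ideal of $R$ is
\emph{dense} if it lies in no minimal prime. For a dense invariant ideal $J$ the blow-up
$X_J$ is a $\Gamma$-scheme, and $\dim X_J\le d$ by the dimension inequality.

\begin{proposition}\label{propblow}
For every dense invariant ideal $J$ and $i\le-d$ the map $E_i(X)\to E_i(X_J)$ is injective.
\end{proposition}

We need a Mayer--Vietoris property for closed covers, in a range which depends only on the
dimension of the intersection.

\begin{lem}\label{mv}
Let a noetherian $\Gamma$-scheme $Y$ be the scheme-theoretic union of invariant closed
subschemes $Y_1$ and $Y_2$, and let $W=Y_1\cap Y_2$ have dimension at most $n$. Then the
fibre $T(Y)$ of $E(Y)\to E(Y_1)\times_{E(W)}E(Y_2)$ satisfies $T_i(Y)=0$ for $i<-n$.
\end{lem}

\begin{proof}
If $W$ is empty then $T(Y)=0$. In general this shows that $T(Y)\simeq T(Y\on W)$, which by
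Lemma~\ref{coniveau} is built from the spectra $T(Y_O\on O)$, for finite orbits $O$ of
codimension $p\le n$ in $W$. Consider the exact sequence
\[
T_{i+1}(Y_O\setminus O)\to T_i(Y_O\on O)\to T_i(Y_O).
\]
For $i<-p$ the left term vanishes by induction on $n$, and the right term vanishes by
Lemma~\ref{affine}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propblow}]
There is an equivariant surjection $F\to J$ from a finitely generated projective $R$-module
with semilinear $\Gamma$-action. To see this, choose a subgroup $C\subseteq\Gamma$ of finite
index which is trivial or infinite cyclic and which preserves each factor of $R$. Over each
factor choose a minimal free cover of $J$. The action of a generator of $C$ lifts to a
semilinear endomorphism of this cover, which is bijective by Nakayama's lemma. Now induce from
$C$ to $\Gamma$.

Let $p\colon P=\operatorname{Proj}\operatorname{Sym}F\to X$ be the projective bundle. It
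contains $X_J$ as a closed subscheme. Let $\sG=\Omega^1_{P/X}(1)$ be the kernel of
$p^*F\to\sO(1)$, and let $\sI$ be the image of the composite
$\sigma\colon\sG\to p^*F\to\sO_P$. Put $Z=\Spec R/J$. Over $Z$ the map $\sigma$ is zero. Over
$X\setminus Z$ its zero locus is the section defined by $F\to R$. So the zero set of $\sI$ is
$X_J\cup p^{-1}(Z)$. Let $\sK=\bigwedge^\bullet\sG$ be the Koszul complex of $\sigma$. It plays
the role of the derived blow-up of \cite{KST}. Since $Rp_*\Omega^j_{P/X}(j)=0$ for $j>0$, the
canonical map $\sO_X\to Rp_*\sK$ is an equivalence.

For large $m$ the subcomplex of $\sK$ with terms $\sI^{m-j}\bigwedge^j\sG$ is acyclic, by an
argument of Serre \cite[Ch.~IV.A]{Serre}. Namely, it is the degree $m$ part of the Koszul
complex of $\sG\to\sI$ over the Rees algebra $\bigoplus_n\sI^n$, whose homology is finitely
generated and killed by the irrelevant ideal. The quotient $M$ of $\sK$ by this subcomplex is
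therefore an equivariant complex of $\sO_P/\sI^m$-modules quasi-isomorphic to $\sK$.

Let $\mathfrak a$ be the ideal of $X_J$ in $P$ and let $\mathfrak b=J\sO_P$. Choose $n$ with
$\mathfrak a^n\mathfrak b^n\subseteq\sI^m$. By the Artin--Rees lemma there is $N$ with
$\mathfrak a^N\cap\mathfrak b^n\subseteq\sI^m$. Let $Y_1$, $Y_2$ and $Y$ be the closed
subschemes defined by $\mathfrak a^N$, $\mathfrak b^n$ and their intersection, and let
$q\colon Y\to X$ be the projection. Then $M$ is a bounded complex of coherent $\sO_Y$-modules.
It has finite Tor-dimension over $R$, as $\sK$ has. Since $q$ is proper, we obtain an
equivariant $\Perf(A)$-linear functor
\[
\Perf(Y)\to\Perf(X),\qquad Q\mapsto Rq_*(Q\otimes^L_{\sO_Y}M).
\]
By the projection formula it is a left inverse of $Lq^*$. Hence $E_i(X)\to E_i(Y)$ is
injective.

The scheme $W=Y_1\cap Y_2$ is supported on the exceptional divisor of $X_J$, so
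$\dim W\le d-1$. Thus $E_{i+1}(W)=0$, and by Lemma~\ref{mv} the map
$E_i(Y)\to E_i(Y_1)\oplus E_i(Y_2)$ is injective. The map $E_i(X)\to E_i(Y_2)$ factors through
$E_i(R/J^n)$, which is zero because $\dim R/J^n<d$. Finally $Y_1$ is a nilpotent thickening of
$X_J$, so $E_i(Y_1)\cong E_i(X_J)$ by Proposition~\ref{proploc} and Lemma~\ref{affine}(a).
\end{proof}

\medskip

The next proposition is our substitute for equivariant flattening.

\begin{proposition}\label{propval}
Suppose that $E_i(X)\ne0$ for some $i\le-d$. Then there are a subgroup
$\Gamma'\subseteq\Gamma$ of finite index and a $\Gamma'$-algebra $V$ with
$E_i^{\Gamma'}(V)\ne0$, such that $V$ is a valuation ring of finite rank and $\Gamma'$ acts
trivially on its value group.
\end{proposition}

To bound the periods of the points that occur we use a form of Farrell's observation that a
Nil class is killed by all large transfers \cite{Farrell}.

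\begin{lem}\label{period}
Let $\Gamma$ be infinite and let $\xi\in E_i(X)$ with $i\le0$. For all large $n$ the pull-back
of $\xi$ to $X\times\ZZ/n$ vanishes, where $\Gamma$ acts on the set $\ZZ/n$ through
$\Gamma/H=\ZZ$.
\end{lem}

\begin{proof}
By Lemma~\ref{affine}(a) and Bass's fundamental theorem, $E_i(R)$ is naturally a summand of
$NK_1(S,\alpha)\oplus NK_1(S,\alpha^{-1})$, where
$S=S_R[x_1,\dots,x_r][z_1^{\pm1},\dots,z_{1-i}^{\pm1}]$. We treat the first summand. By
Higman's trick each of its elements is the class of a matrix $1-y$, where $y=\nu t$ is
nilpotent and $\nu$ has entries in $S$ \cite{FH}.

Let $n\ge2$ satisfy $y^n=0$. Pull-back replaces $S$ by $S^{\ZZ/n}$, and $t$ permutes the
idempotents $\epsilon_0,\dots,\epsilon_{n-1}$ of the factors cyclically. Write $1-y$ as a
block matrix for $\epsilon=\epsilon_0$ and $f=1-\epsilon$. The block $f-fyf$ is unipotent
triangular with respect to $\epsilon_1,\dots,\epsilon_{n-1}$. Its Schur complement is
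\[
\epsilon-\sum_{j\ge0}\epsilon yf\,(fyf)^j\,fy\epsilon=\epsilon-\epsilon y^n\epsilon=\epsilon .
\]
So $1-y$ becomes trivial in $K_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propval}]
Let $\xi\in E_i(X)$ be non-zero. The dense invariant ideals are directed by divisibility, and
the blow-ups $X_J$ form an inverse system of $\Gamma$-schemes. Let $\Sigma_J\subseteq X_J$ be
the union of the finite orbits $O$ for which $\xi$ is non-zero on $(X_J)_O$. Such orbits have
codimension $d$ by the induction hypothesis. So $\Sigma_J$ is finite and non-empty by
Propositions~\ref{proploc} and~\ref{propblow}. The transition maps preserve these sets. Hence
there is a compatible system of points $x_J\in\Sigma_J$.

The stabilizers $\Gamma_J$ of the $x_J$ decrease with $J$, and their indices are bounded. This
is clear if $\Gamma$ is finite. Otherwise let $n\ZZ$ be the image of $\Gamma_J$ in $\ZZ$, and
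let $O$ be the orbit of $x_J$. The map $(X_J)_O\to X$ factors equivariantly through
$X\times\ZZ/n$. So $n$ is bounded by Lemma~\ref{period}, and $[\Gamma:\Gamma_J]\le n|H|$.
After passing to large $J$ we may thus assume that $\Gamma_J=\Gamma'$ is constant. Let
\[
V=\colim_J\sO_{X_J,x_J}.
\]
This is a local $\Gamma'$-algebra of dimension at most $d$. By (E2) and (E1) the class $\xi$
defines a non-zero element of $E_i^{\Gamma'}(V)$.

Let $I\subseteq R$ be any dense ideal, not necessarily invariant. We claim that $IV$ is
$\Gamma'$-invariant and generated by a non-zero-divisor. Put $I'=\sum_{g\in\Gamma'}gI$. The
ideal $J_0=\prod_{g\in\Gamma/\Gamma'}gI'$ is dense and $\Gamma$-invariant. Let $J$ be a
multiple of $J_0$, and write $(\sO,\fm)$ for the local ring of $x_J$. Then $I'\sO$ is
invertible, being a factor of $J\sO$. If $I\sO$ were contained in $\fm I'\sO$, so would be all
of its $\Gamma'$-translates, because $\Gamma'$ fixes $x_J$. This would give
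$I'\sO=\fm I'\sO$, which is absurd. So $I\sO=I'\sO$, and the claim follows by passing to the
colimit.

For $a,b\in R$ the ideal $I=(a,b)+\operatorname{Ann}(a,b)$ is dense, as $R$ is reduced. Since
$V$ is local, the invertible ideal $IV$ is generated by $a$, by $b$, or by an element of
$\operatorname{Ann}(a,b)$. In the last case $a$ and $b$ vanish in $V$. In the other cases one
of them is a non-zero-divisor in $V$ which divides the other and generates an invariant ideal.
By the description of the charts of a blow-up, for each $v\in V$ there are $a,h\in R$ such
that $h$ is a non-zero-divisor in $V$ and $hv\in aV^\times$. It follows that $V$ is a valuation
domain in which every principal ideal is invariant.
\end{proof}

\section{Valuation rings}

This section is independent of the induction hypothesis of Section~\ref{sec.red}.

\begin{proposition}\label{propV}
Let $V$ be a $\Gamma$-algebra which is a valuation ring of finite rank, and assume that
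$\Gamma$ acts trivially on the value group. Then $E_i(V)=0$ for $i\le-1$.
\end{proposition}

The ring $S_V$ need not be regular, even if $\Lambda$ is commutative, since $H$ may act wildly.
We compare it with regular orders.

Let $k$ be a field, complete for a non-trivial non-archimedean absolute value, with valuation
ring $\fo$ and maximal ideal $\fm$. The absolute value extends uniquely to any finite
dimensional division algebra $\Delta$ over $k$. We write $\fo_\Delta$ for its valuation ring.
The following lemma is a non-commutative instance of the principle that a module which is flat
over the base of a smooth morphism has finite Tor-dimension, compare \cite[Lem.~6]{KS}.

\begin{lem}\label{coherent}
All polynomial rings over $\fo_\Delta$ are regular coherent.
\end{lem}

\begin{proof}
Let $\fn$ be the maximal ideal of $\fo_\Delta$. Let $M$ be a finitely generated graded module
over $\fo_\Delta[y_0,\dots,y_m]$ which is torsion-free over $\fo_\Delta$. Its graded pieces are
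finite free $\fo_\Delta$-modules. Lift a minimal graded free cover of $M/\fn M$ to a map
$F\to M$. This is surjective by Nakayama's lemma in each degree. The kernel $M'$ is degreewise
a direct summand of $F$. So $M'/\fn M'$ is the first syzygy of $M/\fn M$ over the noetherian
ring $(\fo_\Delta/\fn)[y_0,\dots,y_m]$, and $M'$ is finitely generated, again by Nakayama's
lemma. We iterate. By Hilbert's syzygy theorem over the division ring $\fo_\Delta/\fn$ the
process ends, so $M$ has a finite free resolution.

Given a presentation matrix of a module over $\fo_\Delta[y_1,\dots,y_m]$, apply this to the
image of its homogenization and set $y_0=1$.
\end{proof}

An \emph{order} in a finite dimensional $k$-algebra is a bounded open $\fo$-subalgebra. Below,
all automorphisms of $k$-algebras and of $\fo$-algebras are assumed to be semilinear over an
isometric automorphism of $k$.

\begin{lem}\label{orders}
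Let $\alpha$ be an automorphism of a finite dimensional $k$-algebra $D$ and let $S\subseteq D$
be an $\alpha$-stable order. Then $e_i(S)=0$ for $i\le-1$.
\end{lem}

\begin{proof}
Let $i\le-1$. First let $B$ be any $\fo$-algebra with an automorphism such that $B/\fm B$ is
finite dimensional over $\fo/\fm$. This condition holds for orders, since they are torsion-free
of finite rank. If $I\subseteq B$ is a stable ideal containing $\pi B$ for some non-zero
$\pi\in\fo$, then
\begin{equation}\label{open}
e_i(I)\cong e_i(B).
\end{equation}
Indeed, $\fm(B/I)$ is the filtered union of the nilpotent stable ideals $a(B/I)$ with
$a\in\fm$, and the quotient by it is artinian. So $e_j(B/I)=0$ for $j\le0$.

If $S'$ is a second stable order in $D$, then $\pi S'$ is an ideal in both $S'$ and
$S\cap S'$ for small $\pi$. So \eqref{open} shows that $e_i(S)$ does not depend on the choice of
the stable order $S$. By (e1) we may divide by the radical of $D$. We may then replace $S$ by
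the product of its images in the simple factors. By (E2) for the group $\ZZ$ we reduce to a
single factor, replacing $\alpha$ by a power. So let $D=M_n(\Delta)$ with $\Delta$ a division
algebra, and put $\Omega=M_n(\fo_\Delta)$. By Lemma~\ref{coherent} and (e2) we have
$e_i(\Omega)=0$ for every automorphism of $\Omega$. This finishes the proof if
$\alpha=\mathrm{id}$, in particular if $\Gamma$ is finite.

Suppose that the absolute value is discrete. As in \cite{FJ} we find a stable hereditary order.
After enlarging $S$ we may replace $k$ by the centre of $D$. Every order containing $S$ lies in
the dual lattice of $S$ for the reduced trace form. So we may assume that $S$ is maximal among
the stable orders. Then $S$ equals the left order of its Jacobson radical, as the latter order
is stable. An order with this property is hereditary \cite[Thms.~39.11, 39.14]{Reiner}. Hence
$e_i(S)=0$ by (e2).

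It remains to treat the case where $\Gamma$ is infinite and $|k^\times|$ is dense in
$\mathbb R_{>0}$. By symmetry it suffices to show that $\bK_i(tS[t;\alpha])=0$. We can write
$\alpha(a)=v\beta(a)v^{-1}$, where $v\in D^\times$ and $\beta$ is an automorphism of $\Delta$,
applied to each matrix entry. By uniqueness of the absolute value, $\beta$ preserves the maximum
norm $\|\cdot\|$ on $M_n(\Delta)$. With $s=v^{-1}t$ we have $D[t;\alpha]=D[s;\beta]$ and
\[
t^m=v_ms^m,\qquad \alpha^m(a)=v_m\beta^m(a)v_m^{-1},\qquad v_{l+m}=v_l\,\beta^l(v_m),
\]
where $v_m=v\beta(v)\cdots\beta^{m-1}(v)$. All $\alpha^m$ preserve the bounded open set $S$. So
there is a constant $c$ with $\|v_mav_m^{-1}\|\le c\|a\|$ for all $a\in D$ and $m\ge1$. Taking
matrix units for $a$ we get $\|v_m\|\,\|v_m^{-1}\|\le c$, and hence
\[
c^{-1}\|v_l\|\,\|v_m\|\le\|v_{l+m}\|\le\|v_l\|\,\|v_m\|.
\]
By Fekete's lemma $\lambda=\lim\|v_m\|^{1/m}$ exists and
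$\lambda^m\le\|v_m\|\le c\lambda^m$. In particular $\lambda>0$ and
$\|v_m^{-1}\|\le c\lambda^{-m}$.

For non-zero $\pi\in\fo$ consider the non-unital subring
\[
U=\bigoplus_{m\ge1}\{\,as^m : \|a\|<|\pi|\lambda^m\,\}\subseteq D[s;\beta].
\]
By the bounds on $v_m^{-1}$ and $v_m$, we can choose first $\pi$ and then a non-zero
$\pi'\in\fo$ so small that
\[
t(\pi'S)[t;\alpha]\subseteq U\subseteq tS[t;\alpha].
\]
The composite inclusion is an isomorphism on $\bK_i$ by \eqref{open}. So it suffices to show
that $\bK_i(U)=0$. Since $|k^\times|$ is dense, $U$ is the filtered union of the subrings
\[
\bigoplus_{m\ge1}\pi\Omega\,(ws)^m\cong t(\pi\Omega)[t;\beta],
\qquad w\in k^\times,\ |w|<\lambda .
\]
The group $\bK_i$ of such a subring is a summand of $e_i(\pi\Omega)$, formed with respect to
$\beta$. By \eqref{open} we have $e_i(\pi\Omega)\cong e_i(\Omega)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propV}]
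We use induction on the rank. On fields $E_j$ vanishes for $j\le0$ by Lemma~\ref{affine}(a).
If the rank is at least two, choose a prime $\fp$ which is neither zero nor maximal. It is
invariant, and $\fp=\fp V_\fp$. By Lemma~\ref{affine}(b) and the case of the field
$V_\fp/\fp$, the map $E_i(V)\to E_i(V_\fp)\oplus E_i(V/\fp)$ is injective for $i\le-1$. So we
may assume that $V$ has rank one.

Let $x$ be the closed point. By the case of fields, $E_i(V\on x)\cong E_i(V)$ for $i\le-1$.
The category $\Perf(V\on x)$ does not change under completion \cite[Thm.~2.6.3]{TT}. So we may
assume that the fraction field $L$ of $V$ is complete. Then $k=L^H$ is complete, $L/k$ is
finite, and $\Gamma$ acts on $k$ by isometries. The ring $D=S_L$ is a finite dimensional
$k$-algebra, and the image $S$ of $S_V$ in $D$ is a stable order.

The $V$-module $S_V$ is finitely presented, so its torsion is killed by a non-zero
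$\pi\in\fo$. Thus $\pi S_V\cong\pi S$. Moreover $S_V/\fm S_V$ is finite dimensional, because
$V/\fm V$ is. Now \eqref{open} gives $e_i(S_V)\cong e_i(S)$, and this group vanishes by
Lemma~\ref{orders}.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

We first prove Theorem~\ref{thmE}, by induction on $d$. The case $d=0$ is contained in
Lemma~\ref{affine}(a). Let $d\ge1$ and $i\le-d$. By Proposition~\ref{proploc} and
Lemma~\ref{affine}(a) we may assume that $X$ is the spectrum of a finite product of reduced
noetherian local rings of dimension $d$. If $E_i(X)$ were non-zero, Proposition~\ref{propval}
would give a valuation ring contradicting Proposition~\ref{propV} for the group $\Gamma'$. This
proves Theorem~\ref{thmE}.

Now let $\Lambda*G$ be as in Theorem~\ref{mainthm}. Let $\Orb_{\rm fbc}(G)$ be the category of
orbits $G/\Gamma$ with $\Gamma$ as in Section~\ref{sec.prel}, and let $\Orb_{\rm fin}(G)$ be
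the full subcategory where $\Gamma$ is finite. The Farrell--Jones conjecture with coefficients
says that the $K$-theory of a crossed product with $G$ is the homotopy colimit of the
$K$-theories of its restrictions to virtually cyclic subgroups \cite{BR}. By
\cite[Cor.~1.2, Rem.~1.6]{DQR} the finite-by-cyclic subgroups suffice. For the crossed product
$\Lambda[x_1,\dots,x_r]*G$ this gives
\begin{equation}\label{fj}
\bK(\Lambda*G)\simeq
\operatorname*{hocolim}_{G/\Gamma\in\Orb_{\rm fbc}(G)}\bK(\Lambda*\Gamma).
\end{equation}

We apply Theorem~\ref{thmE} to $X=\Spec A$. For finite $\Gamma$ it says that
$\bK_i(\Lambda*\Gamma)=0$ for $i<-d$. For infinite $\Gamma$ it says that the Nil terms in the
decomposition \eqref{bhs} of $\bK(\Lambda*\Gamma)$ vanish in degrees $i\le-d$. So again
$\bK_i(\Lambda*\Gamma)=0$ for $i<-d$, and
\begin{equation}\label{coinv}
\bK_{-d}(\Lambda*\Gamma)\cong\bK_{-d}(\Lambda*H)_\ZZ
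\cong\colim_{\Gamma/F\in\Orb_{\rm fin}(\Gamma)}\bK_{-d}(\Lambda*F).
\end{equation}
The second isomorphism holds because $H$ contains every finite subgroup of $\Gamma$.

By \eqref{fj} we conclude that $\bK_i(\Lambda*G)=0$ for $i<-d$, and that
$\bK_{-d}(\Lambda*G)$ is the colimit of the functor
$G/\Gamma\mapsto\bK_{-d}(\Lambda*\Gamma)$ on $\Orb_{\rm fbc}(G)$. By \eqref{coinv} this functor
is the left Kan extension of its restriction to $\Orb_{\rm fin}(G)$. Hence
\[
\bK_{-d}(\Lambda*G)\cong\colim_{G/F\in\Orb_{\rm fin}(G)}\bK_{-d}(\Lambda*F).
\]
For $r=0$ we obtain (i) and (ii). For general $r$ we see that it suffices to prove (iii) for a
finite group $F$. Apply Theorem~\ref{thmE} to $\Gamma=F\times\ZZ$ and the crossed product
$(\Lambda*F)[t^{\pm1}]$. It shows that $NK_i((\Lambda*F)[x_1,\dots,x_r],\mathrm{id})=0$ for
$i\le-d$ and all $r$. Now (iii) follows by induction on $r$.

\end{document}
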